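\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\DD{{\mathcal D}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Fokker-Planck equations and unimodality]
{Uniform decay for the discrete, fractional and classical Fokker-Planck equations by unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mischler and Tristani stating that discrete, fractional and classical Fokker-Planck semigroups converge to equilibrium in the weighted space $L^1_r$ at an exponential rate which is uniform in the diffusion parameter. One argument covers their three regimes. The fundamental solution has a convolution factor which is a mixture of uniform measures on balls, and the decay comes from comparing a ball with its translates. The constants are explicit, and the rate is the optimal one, $\min(r,1)$.
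\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Models and main result}
The subject of this paper is the large time behaviour of the solutions $f=f(t,x)$, $t\ge0$, $x\in\R^d$, of
\begin{equation}\label{eq:FP}
\partial_t f=\Lambda f:=\DD f+\operatorname{div}(xf),\qquad f(0)=f_0 ,
\end{equation}
where the diffusion is built from a number $\sigma\ge0$ and an even kernel $\kappa\ge0$:
\[
\DD f(x)=\sigma\Delta f(x)+\frac12\int_{\R^d}\bigl(f(x+z)+f(x-z)-2f(x)\bigr)\,\kappa(z)\,dz .
\]
The pair $(\sigma,\kappa)=(1,0)$ gives the classical Fokker-Planck equation. When $\sigma=0$, an integrable kernel gives the discrete diffusion $\DD f=\kappa*f-\|\kappa\|_{L^1}f$, and a multiple of $|z|^{-d-\alpha}$, $0<\alpha<2$, gives the fractional one.

Mischler and Tristani \cite{MT} studied three families $(\Lambda_\eps)_{\eps\ge0}$ of such operators:
\begin{enumerate}
\item[(I)] the discrete diffusions $\kappa=\eps^{-d-2}k(\cdot/\eps)$, with $\DD_0=\Delta$;
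\item[(II)] the fractional diffusions of order $2-\eps$, with $\DD_0=\Delta$;
\item[(III)] the discrete diffusions obtained by truncating $|z|^{-d-\alpha}$ at the scales $\eps$ and $1/\eps$, with $\DD_0$ fractional of order $\alpha$.
\end{enumerate}
Let $\langle x\rangle:=(1+|x|^2)^{1/2}$, let $L^1_r:=L^1(\R^d,\langle x\rangle^r dx)$, and let $\langle f\rangle:=\int f\,dx$ be the mass of $f$. The precise forms of the following statement are Theorems~\ref{theo:I}, \ref{theo:II} and \ref{theo:III}.

\begin{theo}[rough version]\label{theo:rough}
Consider one of the three families. Let $r>0$ be such that the tails of the kernels have bounded moments of order $r$, and set $\beta:=\min(r,1)$. There are explicit constants $\eps_0\in(0,2)$ and $C\ge1$ with the following properties. For every $\eps\in[0,\eps_0]$, equation \eqref{eq:FP} defines a semigroup $S_{\Lambda_\eps}$ on $L^1_r$ and has a unique stationary solution $G_\eps\in L^1_r$ of mass one. This solution is positive, and
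\begin{equation}\label{eq:main}
\|S_{\Lambda_\eps}(t)f-\langle f\rangle G_\eps\|_{L^1_r}\le C\,e^{-\beta t}\,\|f-\langle f\rangle G_\eps\|_{L^1_r}
\end{equation}
for all $f\in L^1_r$ and $t\ge0$. The spectrum of $\Lambda_\eps$ in $L^1_r$ satisfies
\begin{equation}\label{eq:gap}
\Sigma(\Lambda_\eps)\cap\{\operatorname{Re}\zeta>-\beta\}=\{0\}.
\end{equation}
\end{theo}

With some positive rate in place of $\beta$, this is the main theorem of \cite{MT}. The proof given there splits the generator in a different way for each family. For (I) and (III) it combines dissipativity and regularization estimates in weighted Sobolev spaces, Krein-Rutman theory, a perturbation argument and the enlargement theory of \cite{GMM}. For (II) it enlarges a spectral gap due to Gentil and Imbert \cite{GI}, following \cite{Tr}.

Ca\~nizo and Tassi \cite{CT} later gave a second proof for family (I). They use Harris's theorem, and obtain the required uniform lower bound from Wild sums and an $L^\infty$ Berry-Esseen theorem for summands that are not identically distributed. Tassi \cite{Ta} adapted this method to heavy-tailed kernels.

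The works closest to ours in method are those of F.-Y.~Wang \cite{FW}, Schilling and J.~Wang \cite{SW} and J.~Wang \cite{JW} on Ornstein-Uhlenbeck processes with a fixed L\'evy noise. They split off a part of the noise and compare its law with its translates in total variation, and we follow this scheme. For an integrable kernel, the exponential estimate of \cite{JW} uses the regularity of a single jump, which in family (I) costs a factor of order $1/\eps$.

\subsection{Method of proof}
Equation \eqref{eq:FP} is solved by Mehler's formula: the solution starting from a Dirac mass at $y$ is the translate by $e^{-t}y$ of a probability measure $\mu_t$. We therefore have to show that a small translation changes $\mu_t$ little in a weighted total variation norm. The obstacle is that, for a discrete diffusion, $\mu_t$ has an atom and its Fourier transform does not tend to zero.

In each family, $\kappa$ lies above a radially nonincreasing kernel of comparable strength. As a result, $\mu_t$ has a convolution factor $\pi_t$ which is \emph{unimodal}, that is, a mixture of uniform measures on centred balls. The proof rests on two observations.
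\begin{enumerate}
\item[(a)] Translating a ball by $\eta$ changes a fraction of it which is comparable to the fraction lying in the slab $\{|x_1|\le\eta\}$. The resulting bound passes to mixtures (Lemma~\ref{lem:shift}).
\item[(b)] The mass of a slab is bounded by an average of the Fourier transform along a line. This requires $\widehat\pi_t$ to be small at high frequencies, but not to vanish at infinity (Lemma~\ref{lem:slab}).
\end{enumerate}
Together they give \eqref{eq:main} directly at each time $t$. There is no comparison of $\Lambda_\eps$ with $\Lambda_0$, no local limit theorem, and no Harris or Krein-Rutman theorem. The decay for the limit equations is proved along with the rest.

\subsection{Comments}
\mbox{}

\noindent{\sl Origin of the tools.}
The ingredients are classical. Mehler's formula and the formula for the equilibrium can be found in Sato and Yamazato \cite{SY}. The description of unimodal laws as mixtures goes back to Khinchin, and their stability under convolution to Wintner and Anderson; see \cite{DJ}. That a radially nonincreasing L\'evy kernel produces unimodal laws is due to Watanabe \cite{Wa}. Bogdan, Grzywny and Ryznar \cite{BGR} use this fact to pass from the symbol to pointwise bounds on densities. Without weights, (a) is a form of the reflection principle, which is used for subordinate Brownian motions in \cite{BSW}. Step (b) is a variant of Esseen's concentration inequality \cite{Es}. The contribution of this paper is the remark that these tools, applied to one factor of $\mu_t$, give the uniform weighted estimate. We prove each of them in the form needed.

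\smallskip\noindent{\sl The rate.}
The introduction of \cite{MT} suggests that every rate smaller than $1$ should be admissible. Estimate \eqref{eq:main} confirms this for $r\ge1$, with the endpoint included. For $r<1$ the best rate is $r$; see Theorem~\ref{theo:gen}\,(3).

\smallskip\noindent{\sl The assumptions.}
Our hypotheses are implied by those of \cite{MT}. In (I) we need no regularity of $k$, fewer moments, and $r>0$ instead of $r>d/2$. In (III) we allow $r<\alpha$ instead of $r<\alpha/2$. The result of \cite{CT} also covers kernels that are not even or that vanish near the origin, as well as exponential weights. We do not treat those extensions.

\subsection{Outline of the paper}
Section~\ref{sec:gen} contains the whole argument, for a general pair $(\sigma,\kappa)$ satisfying two hypotheses. Sections~\ref{sec:I}, \ref{sec:II} and \ref{sec:III} check these hypotheses for the three families.

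\subsection{Notations}
We fix $r>0$ and write $\beta:=\min(r,1)$, $m(x):=\langle x\rangle^r$, and $\|\mu\|:=\int m\,d|\mu|$ for a measure $\mu$. On functions this is the norm of $L^1_r$. We have
\begin{equation}\label{eq:peetre}
m(x+y)\le2^{r/2}\,m(x)\,m(y),\quad\text{hence}\quad\|\mu*\nu\|\le2^{r/2}\,\|\mu\|\,\|\nu\|.
\end{equation}
We write $\tau_h\mu:=\delta_h*\mu$ for translations, $T_tf(x):=e^{dt}f(e^tx)$ for dilations, and $\widehat\mu(\xi):=\int e^{-i\xi\cdot x}\mu(dx)$. The ball of radius $\rho$ centred at $0$ is $B_\rho$, the uniform probability measure on it is $u_\rho$, and $u_0:=\delta_0$. Note that
\begin{equation}\label{eq:half}
u_\rho(|x|\ge\rho/2)\ge1/2 .
\end{equation}

We use two textbook facts on weak convergence of probability measures. By Prokhorov's theorem, a sequence is relatively compact if and only if it is tight. By L\'evy's continuity theorem, if the Fourier transforms converge pointwise to a continuous function, then the measures converge weakly to a probability measure having that function as its Fourier transform.

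\section{A general Fokker-Planck equation}\label{sec:gen}

Let $\omega(z):=|z|^2$ for $|z|\le1$ and $\omega(z):=|z|^r$ for $|z|>1$. To a pair $(\sigma,\kappa)$ we attach its symbol and its size,
\[
\psi(\xi):=\sigma|\xi|^2+\int_{\R^d}(1-\cos\xi\cdot z)\,\kappa(z)\,dz,
\qquad
[\psi]:=2d\sigma+\int_{\R^d}\omega\,\kappa\,dz .
\]
If $[\psi]<\infty$, then $\psi$ is continuous and grows at most quadratically, so that $\widehat{\DD f}=-\psi\widehat f$ defines $\DD f$ for every $f\in L^1$. A solution of \eqref{eq:FP} is a function $f\in C([0,\infty);L^1)$ satisfying the equation in the sense of tempered distributions. Our hypotheses involve three positive constants $K$, $R$, $\lambda$.
\begin{enumerate}
\item[(H1)] $[\psi]\le K$.
\item[(H2)] There is a radially nonincreasing kernel $0\le\kappa^\circ\le\kappa$ such that the symbol $\psi^\circ$ of $(\sigma,\kappa^\circ)$ satisfies $\psi^\circ(\xi)\ge\lambda$ for $|\xi|\ge R$.
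\end{enumerate}

\begin{theo}\label{theo:gen}
Assume {\rm(H1)} and {\rm(H2)}.

{\rm(1)} Equation \eqref{eq:FP} defines a strongly continuous semigroup $S_\Lambda$ on $L^1_r$ which preserves mass and positivity. It has a unique stationary solution $G\in L^1_r$ of mass one, and $G>0$.

{\rm(2)} Let $0<\theta\le\beta$ with $\theta<\lambda$. For all $f\in L^1_r$ and $t\ge0$,
\[
\|S_\Lambda(t)f-\langle f\rangle G\|\le C\,e^{-\theta t}\,\|f-\langle f\rangle G\|,
\]
where $C\ge1$ is given by \eqref{eq:C} and depends only on $d,r,K,R,\lambda,\theta$. The spectrum of the generator satisfies $\Sigma(\Lambda)\cap\{\operatorname{Re}\zeta>-\theta\}=\{0\}$.

{\rm(3)} For $\theta>\beta$, the estimate in {\rm(2)} fails for every constant $C$.
\end{theo}

We first establish the translation estimate for unimodal measures. We then exhibit a unimodal factor of the semigroup and bound the mass that it gives to slabs.

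\subsection{Unimodal measures and their translates}
A probability measure $\pi$ on $\R^d$ is called \emph{unimodal} if $\pi=\int u_\rho\,p(d\rho)$ for some probability measure $p$ on $[0,\infty)$. By the layer cake formula, this means that $\pi$ is the sum of a multiple of $\delta_0$ and a radially nonincreasing density.

\begin{lem}\label{lem:closed}
Mixtures, convolutions and weak limits of unimodal probability measures are unimodal.
\end{lem}

\begin{proof}
The claim on mixtures is clear. For convolutions it is then enough to see that the radial function $\one_{B_\rho}*\one_{B_{\rho'}}(x)=|B_\rho\cap(x+B_{\rho'})|$ is nonincreasing in $|x|$. On a line parallel to $x$, the two balls cut out intervals whose lengths do not depend on $|x|$ and whose centres are $|x|$ apart, so their overlap is nonincreasing.

Finally, let $\pi_n=\int u_\rho\,p_n(d\rho)$ converge weakly to a probability measure $\pi$. By \eqref{eq:half}, $p_n(\rho\ge2L)\le2\pi_n(|x|\ge L)$, so $(p_n)$ is tight. Since $\rho\mapsto u_\rho$ is weakly continuous, any limit point $p$ of $(p_n)$ satisfies $\pi=\int u_\rho\,p(d\rho)$.
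\end{proof}

\begin{lem}\label{lem:shift}
If $\pi$ is unimodal, $0<\eta\le1$ and $|h|\le\eta$, then
\[
\|\tau_h\pi-\pi\|\le4^{r+1}d\,\bigl(\eta\,\|\pi\|+\pi(|x_1|\le\eta)\bigr).
\]
\end{lem}

\begin{proof}
The left side is convex in $\pi$ and the right side is linear, so we may assume $\pi=u_\rho$. Let $q:=\min(1,\eta/\rho)$. The total variation of $\tau_hu_\rho-u_\rho$ is at most $2(1-(1-q)^d)\le2dq$. Indeed, this is trivial if $q=1$, and otherwise the two measures agree on $B_{\rho-\eta}$. Hence
\[
\|\tau_hu_\rho-u_\rho\|\le2d\,q\,\langle\rho+1\rangle^r .
\]
If $\rho>1$, then $q\le\eta$, and $\langle\rho+1\rangle^r\le4^r\langle\rho/2\rangle^r\le2\cdot4^r\|u_\rho\|$ by \eqref{eq:half}. If $\rho\le1$, then $\langle\rho+1\rangle^r\le4^r$ and $q\le u_\rho(|x_1|\le\eta)$, because the map $x\mapsto(qx_1,x_2,\dots,x_d)$ has determinant $q$ and sends $B_\rho$ into $B_\rho\cap\{|x_1|\le\eta\}$.
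\end{proof}

\subsection{Factorization of the semigroup}

\begin{lem}\label{lem:P}
If $[\psi]<\infty$, then $e^{-\psi}$ is the Fourier transform of a probability measure $P_\psi$, and $\|P_\psi\|\le e^{b[\psi]}$ with $b:=2^r(r+1)^2$. If $\kappa$ is radially nonincreasing, then $P_\psi$ is unimodal.
\end{lem}

\begin{proof}
Suppose first that $\sigma=0$ and $\kappa\in L^1$. Then
\[
P_\psi=e^{-\langle\kappa\rangle}\sum_{n\ge0}\frac{\kappa^{*n}}{n!},\qquad\kappa^{*0}:=\delta_0,
\]
and the claim on unimodality follows from Lemma~\ref{lem:closed}. For all $x$ and $z$,
\[
\tfrac12\bigl(m(x+z)+m(x-z)\bigr)\le(1+b\,\omega(z))\,m(x).
\]
This follows from \eqref{eq:peetre} when $|z|>1$, and from Taylor's formula, the bound $|D^2m|\le r(r+1)m$ and \eqref{eq:peetre} when $|z|\le1$. As $\kappa$ is even, induction gives $\|\kappa^{*n}\|\le(\langle\kappa\rangle+b[\psi])^n$. Summing, we get $\|P_\psi\|\le e^{b[\psi]}$.

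In general, apply this to the integrable kernels
\[
\kappa_n:=\min(\kappa,n)+2d\sigma\Bigl(\int_{B_{1/n}}|z|^2\,dz\Bigr)^{-1}\one_{B_{1/n}},\qquad n\ge1,
\]
which are radially nonincreasing when $\kappa$ is. The symbols $\psi_n$ of $(0,\kappa_n)$ converge pointwise to $\psi$, and $[\psi_n]\le[\psi]$. By L\'evy's theorem, $P_{\psi_n}$ converges weakly to a probability measure with Fourier transform $e^{-\psi}$. The moment bound passes to the limit by lower semicontinuity, and unimodality does so by Lemma~\ref{lem:closed}.
\end{proof}

From now on we assume (H1) and (H2). For $t\in[0,\infty]$, let
\[
\Psi_t(\xi):=\int_0^t\psi(e^{-s}\xi)\,ds,\qquad\Psi^\circ_t(\xi):=\int_0^t\psi^\circ(e^{-s}\xi)\,ds .
\]
Then $\Psi_t$ is the symbol of the pair $\bigl(\sigma\int_0^te^{-2s}ds,\int_0^tT_s\kappa\,ds\bigr)$. The same holds for $\Psi_t^\circ$ and $\Psi_t-\Psi^\circ_t$, with $(\sigma,\kappa)$ replaced by $(\sigma,\kappa^\circ)$ and $(0,\kappa-\kappa^\circ)$. Since $\omega(e^{-s}z)\le e^{-\beta s}\omega(z)$, these three symbols have size at most $K\min(t,1/\beta)$. Moreover, the kernel of $\Psi_t^\circ$ is radially nonincreasing. By Lemma~\ref{lem:P}, the probability measures
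\[
\mu_t:=P_{\Psi_t},\qquad\pi_t:=P_{\Psi^\circ_t},\qquad\nu_t:=P_{\Psi_t-\Psi^\circ_t}
\]
therefore satisfy, for all $t\in[0,\infty]$,
\begin{equation}\label{eq:factor}
\mu_t=\nu_t*\pi_t,\qquad\pi_t\text{ is unimodal},\qquad\|\mu_t\|,\|\pi_t\|,\|\nu_t\|\le M:=e^{bK/\beta}.
\end{equation}

\begin{lem}[Mehler's formula]\label{lem:mehler}
For $f_0\in L^1_r$, the unique solution of \eqref{eq:FP} is
\begin{equation}\label{eq:mehler}
S_\Lambda(t)f_0:=\mu_t*T_tf_0=\int_{\R^d}(\tau_{e^{-t}y}\,\mu_t)\,f_0(y)\,dy .
\end{equation}
These operators form a strongly continuous semigroup on $L^1_r$ which preserves mass and positivity.
\end{lem}

\begin{proof}
In Fourier variables the equation reads $\partial_t\widehat f+\xi\cdot\nabla\widehat f=-\psi\widehat f$. Equivalently, the continuous function $w(t,\xi):=\widehat f(t,e^t\xi)$ solves $\partial_tw=-\psi(e^t\xi)w$, that is,
\begin{equation}\label{eq:fourier}
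\widehat f(t,\xi)=e^{-\Psi_t(\xi)}\,\widehat f_0(e^{-t}\xi).
\end{equation}
This is \eqref{eq:mehler}. These operators preserve mass and positivity, and have norm at most $2^{r/2}M$ by \eqref{eq:peetre}. The semigroup law follows from
\begin{equation}\label{eq:cocycle}
\Psi_{t+s}(\xi)=\Psi_t(\xi)+\Psi_s(e^{-t}\xi),\qquad s\in[0,\infty].
\end{equation}

It remains to check continuity at $t=0$. Translations and dilations are strongly continuous on $L^1_r$. Thus $T_tf_0\to f_0$, and for each $\eta>0$ there is $C_\eta$ such that $\|\tau_hf_0-f_0\|\le\eta+C_\eta(m(h)-1)$ for all $h$. Integrating against $\mu_t$ gives $\|\mu_t*f_0-f_0\|\le\eta+C_\eta(e^{bKt}-1)$. Hence $S_\Lambda(t)f_0\to f_0$ as $t\to0$.
\end{proof}

\subsection{Uniform bound on the mass of slabs}

\begin{lem}\label{lem:slab}
Let $0<\theta\le1$ with $\theta<\lambda$. For all $t\in[0,\infty]$ and $\eta>0$,
\[
\pi_t(|x_1|\le\eta)\le2e^{-\lambda t}+A\,\eta^\theta,\qquad A:=2R^\theta\Bigl(\frac1\theta+\frac1{\lambda-\theta}\Bigr).
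\]
\end{lem}

\begin{proof}
Let $v>0$. The function $s\mapsto\psi^\circ(e^{-s}ve_1)$ is nonnegative, and by (H2) it is at least $\lambda$ for $s\le\log(v/R)$. Therefore
\[
\widehat\pi_t(ve_1)=e^{-\Psi_t^\circ(ve_1)}\le e^{-\lambda t}+\min\bigl(1,(R/v)^\lambda\bigr).
\]
We integrate the inequality
\[
\one_{\{|x_1|\le\eta\}}\le\frac{2\eta^2}{\eta^2+x_1^2}=2\eta\int_0^\infty e^{-\eta v}\cos(vx_1)\,dv
\]
against $\pi_t$. Using $e^{-\eta v}\le(\eta v)^{\theta-1}$ for the second term of the bound on $\widehat\pi_t$, we get
\begin{align*}
\pi_t(|x_1|\le\eta)&\le2\eta\int_0^\infty e^{-\eta v}\,\widehat\pi_t(ve_1)\,dv\\
&\le2e^{-\lambda t}+2\eta^\theta\int_0^\infty v^{\theta-1}\min\bigl(1,(R/v)^\lambda\bigr)\,dv .
\end{align*}
The last integral equals $A/2$.
\end{proof}

\subsection{Spectral analysis}

\begin{proof}[Proof of part (1) of Theorem~\ref{theo:gen}]
The semigroup is given by Lemma~\ref{lem:mehler}. Lemma~\ref{lem:slab}, with $t=\infty$ and $\eta\to0$, shows that $\pi_\infty(\{0\})=0$. Being unimodal, $\pi_\infty$ thus has a radially nonincreasing density $g$.

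If $g$ vanished somewhere, $\pi_\infty$ would be supported in some ball $\overline{B_L}$. For every $n$ we have $\pi_\infty=Q^{*n}$, where $Q:=P_{\Psi^\circ_\infty/n}$ is even. As $nx\in\operatorname{supp}\pi_\infty$ whenever $x\in\operatorname{supp}Q$, the measure $Q$ would be supported in $\overline{B_{L/n}}$. Then $\int|x|^2d\pi_\infty=n\int|x|^2dQ\le L^2/n$ for every $n$, so $\pi_\infty=\delta_0$, a contradiction.

Hence $g>0$, and $\mu_\infty$ has the positive density $G:=\nu_\infty*g\in L^1_r$. It is stationary by \eqref{eq:fourier} and \eqref{eq:cocycle} with $s=\infty$. Conversely, if $F\in L^1$ is stationary, letting $t\to\infty$ in \eqref{eq:fourier} gives $F=\langle F\rangle G$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{theo:gen}]
We claim that, for all $y\in\R^d$ and $t\ge0$,
\begin{equation}\label{eq:key}
\|\tau_{e^{-t}y}\,\pi_t-\pi_t\|\le C_1\,e^{-\theta t}\,m(y),\qquad C_1:=4^{r+1}d\,(M+2+A).
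\end{equation}
Let $\eta:=e^{-t}\langle y\rangle$, so that $|e^{-t}y|\le\eta$ and $e^{-t}\le\eta$. If $\eta\le1$, then $\eta$ and $e^{-\lambda t}$ are both at most $\eta^\theta$, and Lemmas~\ref{lem:shift} and~\ref{lem:slab} bound the left side of \eqref{eq:key} by $C_1\eta^\theta$. If $\eta>1$, then \eqref{eq:peetre} bounds it by $2^{r+1}M\eta^r\le C_1\eta^r$. Since $\theta\le r$, both $\eta^\theta$ and $\eta^r$ are at most $e^{-\theta t}m(y)$. This proves the claim.

If $\langle f\rangle=0$, then \eqref{eq:factor} and \eqref{eq:mehler} give
\[
S_\Lambda(t)f=\nu_t*\int_{\R^d}(\tau_{e^{-t}y}\,\pi_t-\pi_t)\,f(y)\,dy .
\]
By \eqref{eq:peetre} and \eqref{eq:key},
\begin{equation}\label{eq:C}
\|S_\Lambda(t)f\|\le C\,e^{-\theta t}\,\|f\|,\qquad C:=2^{r/2}MC_1 .
\end{equation}
For a general $f$, apply this to $f-\langle f\rangle G$.

Finally, $L^1_r$ is the direct sum of the closed invariant subspaces $\C G$ and $\{\langle f\rangle=0\}$. The generator vanishes on the first. On the second, $\int_0^\infty e^{-\zeta t}S_\Lambda(t)f\,dt$ converges for $\operatorname{Re}\zeta>-\theta$ by \eqref{eq:C}, and defines a bounded inverse of $\zeta-\Lambda$. The statement on the spectrum follows.
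\end{proof}

\begin{proof}[Proof of part (3) of Theorem~\ref{theo:gen}]
The function $f:=\tau_yG-G$ has mass zero and satisfies $\|f\|\le2^{1+r/2}Mm(y)$. By \eqref{eq:fourier}, $S_\Lambda(t)f=\tau_{e^{-t}y}G-G$. Evaluating its Fourier transform at $e_1$ gives
\[
\|S_\Lambda(t)f\|\ge2e^{-\Psi_\infty(e_1)}\,|\sin(e^{-t}y_1/2)| .
\]
As $t\to\infty$, the choice $y=e_1$ excludes $\theta>1$, and the choice $y=e^te_1$ excludes $\theta>r$.
\end{proof}

To prove Theorem~\ref{theo:rough}, it now suffices to check (H1) and (H2) with $\lambda=2$ and with $K$, $R$ independent of $\eps\in[0,\eps_0]$. Theorem~\ref{theo:gen} then applies with $\theta=\beta$.

\section{From the discrete to the classical equation}\label{sec:I}

Let $k$ be an even probability density on $\R^d$ such that
\begin{equation}\label{eq:k}
\int_{\R^d}z\otimes z\;k(z)\,dz=2I_d,\qquad k\ge\kappa_0\one_{B_{\rho_0}}
\end{equation}
for some $\kappa_0,\rho_0>0$. We may assume $\rho_0\le1$. For $\eps>0$, let $\Lambda_\eps$ be the operator attached to the pair $(0,\eps^{-d-2}k(\cdot/\eps))$, and let $\Lambda_0$ be attached to $(1,0)$.

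\begin{theo}\label{theo:I}
Let $r>0$ and $\bar r:=\max(r,2)$. Assume \eqref{eq:k} and $k\in L^1_{\bar r}$.

{\rm(1)} For every $\eps\ge0$, the semigroup $S_{\Lambda_\eps}$ is well defined on $L^1_r$ and has a unique steady state $G_\eps\in L^1_r$ of mass one, which is positive.

{\rm(2)} There are explicit $\eps_0\in(0,1)$ and $C\ge1$ such that \eqref{eq:main} and \eqref{eq:gap} hold for all $\eps\in[0,\eps_0]$.
\end{theo}

The proof uses the elementary bound
\begin{equation}\label{eq:ball}
\int_{B_\ell}(1-\cos\xi\cdot z)\,dz\ge\gamma\,\ell^d\min(1,\ell^2|\xi|^2),\qquad\gamma:=\tfrac17\,d^{-1-d/2}.
\end{equation}
To see it, rotate $\xi$ onto the first axis and keep only the cube $(-a,a)^d$, where $a=\ell/\sqrt d$. The integral over this cube is $(2a)^d(1-\frac{\sin v}v)$ with $v=a|\xi|$, and $1-\frac{\sin v}{v}\ge\frac17\min(1,v^2)$.

\begin{proof}[Proof of Theorem~\ref{theo:I}]
Let $\eps>0$. Since $\omega(z)\le|z|^2+|z|^{\bar r}$,
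\[
[\psi]=\eps^{-2}\int\omega(\eps z)\,k(z)\,dz\le2d+\eps^{\bar r-2}\,\|k\|_{L^1_{\bar r}} .
\]
Take $\kappa^\circ:=\kappa_0\,\eps^{-d-2}\one_{B_{\eps\rho_0}}$. By \eqref{eq:ball},
\[
\psi^\circ(\xi)\ge c\,\min(1/\eps,|\xi|)^2,\qquad c:=\min(1,\gamma\kappa_0\rho_0^{d+2}).
\]
For $\eps=0$ we have $[\psi]=2d$ and $\psi^\circ(\xi)=|\xi|^2$. Thus (H1) and (H2) hold for each $\eps\ge0$ with some constants, which gives (1). For $\eps\le\eps_0:=\sqrt{c/2}$ they hold with $K=2d+\|k\|_{L^1_{\bar r}}$, $R=1/\eps_0$ and $\lambda=2$, which gives~(2).
\end{proof}

\section{From the fractional to the classical equation}\label{sec:II}

For $\alpha=2-\eps\in(0,2)$, let $\Lambda_\eps$ be attached to the pair $(0,c_\alpha|z|^{-d-\alpha})$, with the normalization of \cite{MT}:
\begin{equation}\label{eq:calpha}
c_\alpha\int_{B_1}\frac{z_1^2}{|z|^{d+\alpha}}\,dz=2,\qquad\text{that is,}\qquad c_\alpha\,|\mathbb S^{d-1}|=2d\,(2-\alpha).
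\end{equation}
As before, $\Lambda_0$ is attached to $(1,0)$.

\begin{theo}\label{theo:II}
Let $0<r<\alpha_0<2$ and $\eps_0:=2-\alpha_0$. For every $\eps\in[0,\eps_0]$, the semigroup $S_{\Lambda_\eps}$ is well defined on $L^1_r$ and has a unique steady state $G_\eps\in L^1_r$ of mass one, which is positive. Moreover, \eqref{eq:main} and \eqref{eq:gap} hold, with an explicit $C$ depending only on $d$, $r$ and $\alpha_0$.
\end{theo}

\begin{proof}
The kernel is radially nonincreasing, so we take $\kappa^\circ=\kappa$. By \eqref{eq:calpha},
\[
[\psi]=2d\Bigl(1+\frac{2-\alpha}{\alpha-r}\Bigr)\le\frac{4d}{\alpha_0-r}=:K .
\]
By scaling and rotation, $\psi(\xi)=\psi(e_1)|\xi|^\alpha$. Since $1-\cos z_1\ge z_1^2/3$ on $B_1$, \eqref{eq:calpha} gives $\psi(e_1)\ge2/3$. These bounds also hold for $\alpha=2$. Hence (H1) and (H2) hold for all $\alpha\in[\alpha_0,2]$ with this $K$, with $R=3^{1/\alpha_0}$ and with $\lambda=2$.
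\end{proof}

\section{From the discrete to the fractional equation}\label{sec:III}

Fix $\alpha\in(0,2)$. Let $k_0(z):=|z|^{-d-\alpha}$ and, for $\eps>0$,
\[
k_\eps(z):=\eps^{-d-\alpha}\,\one_{\{|z|<\eps\}}+|z|^{-d-\alpha}\,\one_{\{\eps\le|z|\le1/\eps\}} .
\]
For $\eps\ge0$, let $\Lambda_\eps$ be attached to the pair $(0,k_\eps)$.

\begin{theo}\label{theo:III}
Let $0<r<\alpha$.

{\rm(1)} For every $\eps\ge0$, the semigroup $S_{\Lambda_\eps}$ is well defined on $L^1_r$ and has a unique steady state $G_\eps\in L^1_r$ of mass one, which is positive.

{\rm(2)} There are explicit $\eps_0\in(0,1)$ and $C\ge1$ such that \eqref{eq:main} and \eqref{eq:gap} hold for all $\eps\in[0,\eps_0]$.
\end{theo}

\begin{proof}
Since $k_\eps\le k_0$, hypothesis (H1) holds with
\[
K:=\int\omega\,k_0\,dz=|\mathbb S^{d-1}|\Bigl(\frac1{2-\alpha}+\frac1{\alpha-r}\Bigr).
\]
Each $k_\eps$ is radially nonincreasing, so we take $\kappa^\circ=k_\eps$. Let $|\xi|\ge1$ and $\ell:=\max(\eps,1/|\xi|)$. Then $k_\eps\ge\ell^{-d-\alpha}$ on $B_\ell$, and \eqref{eq:ball} gives
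\[
\psi(\xi)\ge\gamma\,\ell^{-\alpha}=\gamma\,\min(1/\eps,|\xi|)^\alpha .
\]
Thus (H2) holds for each $\eps\ge0$ with some constants, which gives (1). For $\eps\le\eps_0:=(\gamma/2)^{1/\alpha}$ it holds with $R=1/\eps_0$ and $\lambda=2$, which gives (2).
\end{proof}

\end{document}
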